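\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gal}{\mathrm{Gal}}

\title[Unramified $SL_2(7)$-extensions from elliptic curves]
{Unramified $SL_2(7)$-extensions of quadratic number fields from torsion points of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of K\"onig's theorem that infinitely many quadratic number fields have an everywhere unramified Galois extension with group $SL_2(7)$. The extensions are obtained directly from the $7$-torsion of one explicit family of elliptic curves. No embedding problem has to be solved, and all calculations can be done by hand.
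\end{abstract}

\maketitle

\section{Introduction and main result}

Our subject is the inverse Galois problem for unramified extensions. By Minkowski's theorem the field $\qq$ has no such extensions, so the question begins with quadratic fields, where the expected answer is the following.

\begin{conjecture}\label{conj}
Every finite group is the Galois group of an everywhere unramified extension of infinitely many quadratic number fields.
\end{conjecture}

Here ``everywhere'' includes the archimedean primes. Classical cases are the cyclic and the alternating groups, see \cite{Yam70} and \cite{Ked}. The group $SL_2(7)$ is harder to reach, because its only involution is central: it cannot be realized over $\qq$ with inertia groups of order at most $2$, which a quadratic base change would then remove. K\"onig settled this case in \cite[Theorem 1.1]{Koe}, and our purpose is to give a simpler proof of his result.

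\begin{theorem}[K\"onig]\label{thm:main}
Infinitely many quadratic number fields admit an everywhere unramified Galois extension with group $SL_2(7)$.
\end{theorem}

The proof in \cite{Koe} starts from a $PGL_2(7)$-extension of $\qq(t)$ provided by rigidity and modifies it by three pullbacks. It then controls inertia and decomposition groups by the specialization theorems of Beckmann and of K\"onig, Legrand and Neftin, solves a central embedding problem by a local-global principle, and finally adjusts the ramification of the solution. The later papers \cite{Koe5} and \cite{KoeAn}, on $SL_2(5)$ and on certain groups $2.A_n$, also rely on specialization and embedding problems. We use none of these tools. Instead we write down the linear representation itself, on the $7$-torsion of the elliptic curve
\[
y^2=4x^3+49\eta\,(wx+1)^2,\qquad\text{where}\quad \eta^2+49w^3\eta-27=0
\]
and $w$ is a suitable integer. This curve has discriminant $-7^4\eta^4$, with $\eta$ dividing $27$. So all primes other than $2$, $3$ and $7$ are dealt with at once by good reduction. Two short supplements also recover the explicit family of \cite[Theorem 5.1]{Koe}, whose original proof uses Magma; see Theorem \ref{thm:explicit}.

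Several ingredients have a history. Our curves are $\qq$-curves, that is, they are isogenous to their Galois conjugates. The extension of the Galois action on the torsion of such a curve to $\Gal(\overline{\qq}/\qq)$ is standard, see \cite{Rib} and \cite{ES}. Its projective version goes back to Shih \cite{Shih} and is studied in \cite{Fer}. For $\qq$-curves with everywhere good reduction over real quadratic fields, see \cite{Ume}. From \cite{Koe} we take the family of quadratic fields to aim for, the idea of choosing the parameter $7$-adically close to a special point, and the idea of determining the Galois group from the inertia groups together with the Frobenius at $2$. What is added here is the curve, and the observation that its $7$-torsion yields the whole $SL_2(7)$-extension.

\section{Motivation for the construction}

Write $G_k$ for the absolute Galois group of a field $k$, write $\omega:G_\qq\to\ff_7^\times$ for the mod-$7$ cyclotomic character, and put
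\[
\Gamma=\{g\in GL_2(7):\det g=\pm1\}.
\]
We look for a surjection $G_\qq\to\Gamma$ such that the image of each inertia group meets $SL_2(7)$ trivially. Its determinant then defines the desired quadratic field.

The $7$-torsion of an elliptic curve over $\qq$, twisted by $\omega$, does give a map to $\Gamma$. But its determinant is $\omega^3$, so the quadratic field is always $\qq(\sqrt{-7})$. We therefore use a curve over a varying quadratic field which is $3$-isogenous to its conjugate. Two features of the prime $7$ make this work. First, $-3$ is a square modulo $7$, which allows all of $G_\qq$ to act on the $7$-torsion. Second, $\ff_7^\times$ has order $6$, so that the sextic twists of a curve with $j=0$ leave enough freedom to obtain the right inertia characters at $7$. This is the role of the factor $49$ in the equation above.

\section{Prerequisites}

\subsection{Elliptic curves}\label{sec:ell}
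We use the following textbook facts about an elliptic curve $E$ in characteristic $0$; see \cite[III.5, III.8, V.2, VII.3, VII.4]{Sil}.
\begin{itemize}
\item[a)] An endomorphism which multiplies the invariant differential by an integer $m$ is multiplication by $m$.
\item[b)] The Weil pairing on $E[7]$ is Galois equivariant, and an isogeny of degree $m$ raises it to the $m$-th power. In particular, the Galois action on $E[7]$ has determinant $\omega$.
\item[c)] Let $E$ be defined over a number field, with good reduction at a prime $\p\nmid 7$ of norm $q$. Then $E[7]$ is unramified at $\p$. The trace of Frobenius on $E[7]$ is $q+1-n$, where $n$ is the number of $\ff_q$-points of the reduction.
\end{itemize}

All our curves have the shape
\[
C(d,c):\quad y^2=4x^3+d(cx+1)^2 .
\]
Any substitution $y=2Y+a_1x+a_3$ turns this into a Weierstrass equation, of discriminant $\Delta=d^2(dc^3-27)$. The two points with $x=0$ have order $3$. The corresponding $3$-isogeny is given by
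\begin{equation}\label{eq:isog}
X=x+d\Big(\frac{c^2}{3}+\frac{c}{x}+\frac{1}{x^2}\Big),\qquad Y=y\,\frac{\mathrm{d}X}{\mathrm{d}x},
\end{equation}
and maps $C(d,c)$ onto the curve
\begin{equation}\label{eq:target}
Y^2=4X^3-3d\Big(cX+\frac{27-dc^3}{9}\Big)^2 .
\end{equation}
These are the classical formulas, as stated in \cite[Section 1.2]{CP}, with $y$ rescaled by $2$. Note that $\mathrm{d}X/Y=\mathrm{d}x/y$.

\subsection{Local behavior at $7$}
Let $k$ be the maximal unramified extension of $\qq_7$, with valuation normalized by $v(7)=1$, and let $I=G_k$ be the inertia group. Every unit of $k$ is a sixth power, and every character $I\to\ff_7^\times$ is a power of $\omega$.

\begin{lemma}\label{lem:7}
There is an integer $N\ge1$ such that, for all $c\in k$ with $v(c)\ge N$, the group $I$ acts on the $7$-torsion of $C_c:=C(49,c)$ as $\omega^2\oplus\omega^{-1}$.
\end{lemma}

\begin{proof}
Consider first $C_0:y^2=4x^3+49$. For a primitive cube root of unity $\zeta\in k$, the automorphism $(x,y)\mapsto(\zeta x,y)$ acts on $C_0[7]$ with determinant $1$ and is annihilated by $T^2+T+1$. So its eigenvalues are $2$ and $4$. If $V_\zeta$ denotes the eigenline for $2$, then $C_0[7]=V_\zeta\oplus V_{\zeta^2}$ as an $I$-module. A nonzero point $(x,y)\in V_\zeta$ has $x\neq0$, and the duplication formula gives $(x^4-98x)/y^2=\zeta x$. Together with the equation of $C_0$, this yields
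\[
x^3=\frac{49(2+\zeta)}{1-4\zeta},\qquad y^2=\frac{49\cdot 9}{1-4\zeta}.
\]
Now $(2+\zeta)(2+\zeta^2)=3$ and $(1-4\zeta)(1-4\zeta^2)=21$. Hence $v(x^3)=v(y^2)$ equals $2$ for one choice of $\zeta$ and $1$ for the other, and $[k(x,y):k]$ equals $3$ and $6$ respectively. The characters of $I$ on the two lines are therefore $\omega^{\pm2}$ and $\omega^{\pm1}$. Their product is $\omega$, so they are $\omega^2$ and $\omega^{-1}$.

The rest is the argument of Krasner's lemma. The $7$-division polynomial of $C_c$ has constant leading coefficient, so the $7$-torsion points vary continuously with $c$. For small $c$, sending each point of $C_0[7]$ to the nearest point of $C_c[7]$ is thus a bijection. It is additive by continuity of the group law, and it commutes with $I$ because $I$ acts by isometries.
\end{proof}

\subsection{Subgroups of $\Gamma$}
The next lemma is a linear version of an observation made in the proof of \cite[Theorem 5.1]{Koe}.

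\begin{lemma}\label{lem:group}
Let $H\le\Gamma$ be generated by involutions, and suppose that $g^8=-1$ for some $g\in H$. Then $H=\Gamma$.
\end{lemma}

\begin{proof}
The image of $g$ in $\Gamma/\{\pm1\}=PGL_2(7)$ has order $8$. The maximal subgroups of $PGL_2(7)$ are $PSL_2(7)$, $C_7\rtimes C_6$ and the dihedral groups of orders $12$ and $16$ (see \cite{Atlas}), and only the last of these has elements of order $8$. So if $H\ne\Gamma$, then $H$ is a $2$-group. Identifying $\ff_7^2$ with $\ff_{49}$, we may then assume that $H$ lies in the $2$-Sylow subgroup formed by the $32$ maps $z\mapsto\theta z$ and $z\mapsto\theta z^7$ with $\theta^{16}=1$. Every involution among these maps has $\theta^8=1$. But the maps with $\theta^8=1$ form a dihedral group of order $16$, which cannot contain $g$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $w\equiv1$ mod $4$ be an integer prime to $3$ and divisible by $7^N$, with $N$ as in Lemma \ref{lem:7}. Put
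\[
s=49w^3,\qquad D=s^2+108,\qquad K=\qq(\sqrt D),\qquad F=\qq(\sqrt{-7D}).
\]
Since $D\equiv5$ mod $8$ and $7\nmid D$, the field $K$ is quadratic, $2$ is inert in $K$, and $7$ is unramified in $K$. Let $\chi$ be the quadratic character of $G_\qq$ with kernel $G_K$. We will construct an unramified $SL_2(7)$-extension of $F$.

\medskip
\emph{Step 1: The representation.}
Let $\eta,\eta'\in O_K$ be the roots of $T^2+sT-27$, and consider the conjugate curves
\[
E=C(49\eta,w),\qquad E'=C(49\eta',w).
\]
For $E$ we have $27-dc^3=27-s\eta=\eta^2$. So $E$ has discriminant $-7^4\eta^4$, and \eqref{eq:target} reads
\[
Y^2=4X^3-3\cdot49\eta\,\big(wX+(\eta/3)^2\big)^2 .
\]
Since $-27/\eta=\eta'$, the substitution $X=(\eta/3)^2x'$, $Y=(\eta/3)^3y'$ turns this into the equation of $E'$. Thus \eqref{eq:isog} gives a $3$-isogeny $\varphi:E\to E'$ over $K$ with $\varphi^*(\mathrm{d}x'/y')=(\eta/3)\,\mathrm{d}x/y$. Let $\varphi':E'\to E$ be its conjugate. Then $\varphi'\varphi$ is multiplication by $\eta\eta'/9=-3$.

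For $\sigma\in G_\qq$ and $P\in E[7]$, define
\[
\rho_0(\sigma)P=\begin{cases}\sigma P&\text{if }\sigma\in G_K,\\[2pt] \frac12\,\varphi'(\sigma P)&\text{if }\sigma\notin G_K.\end{cases}
\]
This is a representation of $G_\qq$. Indeed, $\varphi'$ commutes with $G_K$, and for $\sigma,\tau\notin G_K$ we have
\[
\rho_0(\sigma)\rho_0(\tau)P=\tfrac14\,\varphi'\varphi(\sigma\tau P)=-\tfrac34\,\sigma\tau P=\sigma\tau P .
\]
As $\frac14\deg\varphi'=-1$ in $\ff_7$, the Weil pairing shows that $\det\rho_0=\omega\chi$. The twist $\rho=\omega\otimes\rho_0$ therefore has determinant $\omega^3\chi$, which is the quadratic character of $F$. So $\rho$ takes values in $\Gamma$. If $L$ is the fixed field of $\ker\rho$, then $L\supseteq F$ and
\[
\Gal(L/F)\cong\rho(G_\qq)\cap SL_2(7).
\]

\medskip
\emph{Step 2: $L/F$ is everywhere unramified.}
We first claim that $E[7]$ is unramified at every prime $\p\nmid7$ of $K$. If $\p\nmid2\eta$, this is clear from the discriminant. If $\p\mid\eta$, then $\p\mid3$, and $\p\nmid\eta'$ because $\eta+\eta'=-s$ is prime to $3$. So $E'$ has good reduction at $\p$, and $\varphi$ identifies $E[7]$ with $E'[7]$. Finally, let $\p=2O_K$. From $s\equiv1$ mod $4$ we get $\eta^2+\eta+1\equiv0$ mod $4$. Hence $49\eta=\gamma^2+4\varepsilon$ with $\gamma=\eta+1$ and $\varepsilon\in O_K$. Substituting $y=2Y+\gamma(wx+1)$ gives the integral model
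\begin{equation}\label{eq:two}
Y^2+\gamma(wx+1)Y=x^3+\varepsilon(wx+1)^2,
\end{equation}
whose discriminant $-7^4\eta^4$ is prime to $2$. This proves the claim.

Now let $\sigma\in G_\qq$ lie in an inertia group at a prime number $p$, and assume that $\det\rho(\sigma)=1$. We have to show that $\rho(\sigma)=1$.

If $p\ne7$, then $\omega(\sigma)=1$, and hence $\chi(\sigma)=1$. So $\sigma\in G_K$, and $\rho(\sigma)$ is the natural action of $\sigma$ on $E[7]$, which is trivial by the claim.

If $p=7$, we may view $K$ as a subfield of $k$ and $\sigma$ as an element of $I$. Write $\eta=u^6$ with a unit $u\in k$. Scaling $x$ by $u^2$ and $y$ by $u^3$ shows that $E\cong C(49,wu^2)$ over $k$. By Lemma \ref{lem:7},
\[
\rho|_I\cong\omega\otimes(\omega^2\oplus\omega^{-1})=\omega^3\oplus1,
\]
so $\det\rho(\sigma)=1$ again forces $\rho(\sigma)=1$.

Thus $L/F$ is unramified at all finite primes. It is unramified at infinity because $F$ is imaginary.

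\medskip
\emph{Step 3: The Galois group.}
By Minkowski's theorem, $\rho(G_\qq)$ is generated by the images of the inertia groups at the finite primes. By Step 2, these images have order at most $2$. In view of Lemma \ref{lem:group}, it remains to find $g\in\rho(G_\qq)$ with $g^8=-1$.

We count the points of \eqref{eq:two} over $O_K/2O_K=\ff_4$, where $w=1$ and $\gamma^2+\gamma+1=0$. There is one point at infinity and one with $x=1$. For $x=0,\gamma,\gamma^2$, the substitution $Y=\gamma(x+1)Z$ gives
\[
Z^2+Z=\varepsilon\gamma,\qquad Z^2+Z=\varepsilon\gamma+1,\qquad Z^2+Z=\varepsilon\gamma+\gamma^2
\]
respectively. Each of these equations has two solutions if its right side lies in $\ff_2$, and none otherwise. So there are $6$ points if $\varepsilon\gamma\in\ff_2$, and $4$ points if not. The trace of Frobenius is therefore $\pm1$.

Let $\sigma\in G_\qq$ be a Frobenius element at $2$, and put $g=\rho(\sigma)$. Then $\sigma^2\in G_K$ is a Frobenius element at $2O_K$, and $\omega(\sigma^2)=4$. So $g^2$ has trace $\pm4$ and determinant $1$. It follows that $g^4$ has trace $16-2=0$ in $\ff_7$, whence $g^8=-1$. We conclude that $\rho(G_\qq)=\Gamma$ and $\Gal(L/F)\cong SL_2(7)$.

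\medskip
\emph{Step 4: Infinitely many fields occur.}
Given a finite set $S$ of primes greater than $3$, take $w=\pm7^N\prod_{p\in S}p$, with the sign chosen so that $w\equiv1$ mod $4$. Then $D$ is positive, not a square, and prime to $6w$. So some prime outside $S\cup\{2,3,7\}$ divides $D$ to an odd power, and this prime ramifies in $F$. As $S$ was arbitrary, we obtain infinitely many fields $F$.
\end{proof}

This completes the proof of the main theorem. With a little more care at $3$ and $7$, the same curves also give the explicit form of it found in \cite[Theorem 5.1]{Koe}.

\begin{theorem}[K\"onig]\label{thm:explicit}
If $t$ is an odd integer, then $\qq\big(\sqrt{-7(7^{10}t^6+108)}\big)$ has an everywhere unramified Galois extension with group $SL_2(7)$.
\end{theorem}

\begin{proof}
Take $w=\pm7t\equiv1$ mod $4$, so that $D=7^{10}t^6+108$. In Steps 1--3, the assumption $3\nmid w$ was used only to see that $E[7]$ is unramified above $3$. So it suffices to prove the following two statements.

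\smallskip
a) \emph{If $3\mid w$, then $E$ has good reduction above $3$.}
In this case $3$ ramifies in $K$, and the normalized valuation $\nu$ above $3$ satisfies $\nu(3)=2$, $\nu(w)\ge2$, $\nu(s)\ge6$ and $\nu(\eta)=3$. Put $r=-\eta/3$, so that $\nu(r)=1$. Replacing $x$ by $x+r$ gives $y^2=4x^3+A_2x^2+A_4x+A_6$, where
\begin{gather*}
A_2=12r+49\eta w^2,\qquad A_4=12r^2+98\eta w(wr+1),\\
A_6=\eta\,(45+4s\eta/27)+49\eta wr(wr+2).
\end{gather*}
We have $\nu(A_i)\ge i$ and $\nu(\Delta)=12$. Scaling $x$ by $r^2$ and $y$ by $r^3$ therefore gives a model with good reduction.

\smallskip
b) \emph{Lemma \ref{lem:7} holds with $N=1$.}
Replace $k$ by its completion, which does not change $I$. Let $M=k(\lambda)$ with $\lambda^3=7$, and let $R$ be the valuation ring of $M$. For $v(c)\ge1$, the substitution $(x,y)=(\lambda^2X,7Y)$ gives the model
\[
Y^2=4X^3+(c\lambda^2X+1)^2
\]
of $C_c$ over $R$. It has good reduction, and modulo $\lambda^5$ it does not depend on $c$. For every $n\ge1$, the formal logarithm identifies the kernel of reduction modulo $\lambda^n$ in $C_c(M)$ with the additive group $\lambda^nR$, since $n>3/(7-1)$; see \cite[IV.6.4]{Sil}.

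Let $P_0\in C_0(M)$ generate the line with character $\omega^2$. By the proof of Lemma \ref{lem:7}, its coordinates $X,Y$ are units. By Hensel's lemma there is $P\in C_c(M)$ congruent to $P_0$ modulo $\lambda^5$. Then $7P$ vanishes modulo $\lambda^5$, so $7P=7Q$ for some $Q\in C_c(M)$ vanishing modulo $\lambda^2$. Thus $P_c=P-Q$ has order $7$ and the same reduction as $P_0$.

Reduction is injective on $C_c(M)[7]$, and the reduced curve has at most $7$ points killed by $7$. Hence $C_c(M)[7]=\langle P_c\rangle$, and this line is $I$-stable. An element $\sigma\in I$ acts on reductions of points by $(X,Y)\mapsto((\sigma\lambda/\lambda)^2X,Y)$, independently of $c$. So $I$ acts on $P_c$ as it does on $P_0$, namely by $\omega^2$. The kernel of reduction in $C_c[7]$ is a complementary $I$-stable line, and its character is $\omega^{-1}$ because the determinant is $\omega$.
\end{proof}

\end{document}
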